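\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,esint}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\M}{\mathcal M}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\pcap}{\operatorname{cap}_p}
\newcommand{\dom}{d_\Omega}
\newcommand{\No}{N^{1,p}_0}
\newcommand{\ol}{\overline}

\begin{document}

\title[Pointwise Hardy inequalities and uniform fatness]
{A short proof of the equivalence between pointwise Hardy inequalities and uniform fatness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Korte, Lehrb\"ack and Tuominen showed that an open set admits the pointwise
$p$-Hardy inequality exactly when its complement is uniformly $p$-fat. We give a
short proof of their theorem, for all $1\le p<\infty$ and in its full metric
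space form. One computation shows that each of the two conditions implies a
bound for mean values, and the rest follows by summing a geometric series. The
proof does not use covering arguments, the maximal theorem, Maz'ya's capacitary
inequality or Sobolev--Poincar\'e inequalities.
\end{abstract}

\maketitle

\section{Introduction}

Let $1\le p<\infty$. A domain $\Omega\subsetneq\R^n$ admits the pointwise
$p$-Hardy inequality if, for some constant $C$,
\begin{equation}\label{eq:euclid}
|u(x)|\le C\,d(x,\partial\Omega)
\bigl(\M_{2d(x,\partial\Omega)}|\nabla u|^p(x)\bigr)^{1/p}
\end{equation}
for every $u\in C_0^\infty(\Omega)$ and every $x\in\Omega$. Here $\M_R$ is the
centred maximal operator over radii at most $R$. This note gives a simple proof
of the following theorem of Korte, Lehrb\"ack and Tuominen \cite{KLT}, and of
its metric space version, Theorem~\ref{thm:metric}.

\begin{theorem}\label{thm:main}
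Let $1\le p<\infty$ and let $\Omega\subsetneq\R^n$ be a domain. Then $\Omega$
admits the pointwise $p$-Hardy inequality if and only if $\R^n\setminus\Omega$
is uniformly $p$-fat.
\end{theorem}

Uniform fatness is a lower bound for the capacity of a set at all locations and
scales. Its role in integral Hardy inequalities was found by Ancona \cite{An},
Lewis \cite{L} and Wannebo \cite{W}. Haj\l asz \cite{Hj} and Kinnunen and Martio
\cite{KM} proved that it is sufficient for \eqref{eq:euclid}. Lehrb\"ack
\cite{Le} obtained a converse with a loss in the exponent, and the loss was
removed in \cite{KLT}.

In \cite{KLT}, sufficiency is derived from Maz'ya's capacitary inequality. That
inequality needs a $(p,p)$-Poincar\'e inequality, which is taken from the
Sobolev--Poincar\'e theorem of \cite{HjK}. The proof of necessity splits into
cases according to the mean of a capacity test function. In the main case a
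level set is shown to be large and is then covered by balls on which the maximal
function is nearly attained; this is in essence a weak type estimate. The
Euclidean theorem also appears in the monograph \cite[Theorem~6.23]{KLV}, and
the same chain of implications has been adapted to fractional \cite{IMV} and
double-phase \cite{BSR} energies.

Our main observation is that the maximal function can be removed at the outset.
Modify $u$ near $x$ so that it is constant there, equal to its mean value. The
maximal function of the new gradient does not see small balls, so it is
controlled by a single average. The pointwise Hardy inequality thus bounds the
mean value of $u$, and it does so by the same computation as uniform fatness
does. Since we use bounded test functions, the $(1,p)$-Poincar\'e inequality is
enough for this computation. The bound for mean values then dominates $u$ by a
geometric series of averages of the gradient. Unlike the maximal function, this
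series can be estimated in $L^p$ term by term.

Several ingredients are old. Our capacity test function is a bounded variant of
Maz'ya's; see \cite[Chapter~10]{M} and \cite[Proposition~3.2]{B}. Functions that
are constant near the base point are inserted into the pointwise Hardy
inequality in \cite[Lemma~6.1]{KLT}, a Hausdorff content estimate going back to
\cite{Le} and \cite{DGP}. The series is the generalized Riesz potential of
\cite[Section~5]{HjK}, and the telescoping argument behind it is standard. The
cut-off in Section~\ref{sec:fat} is essentially that of \cite[Lemma~4.1]{KLT}.
What appears to be new is the direct passage from the pointwise inequality to
mean values, and the resulting arrangement of the proof.

Section~\ref{sec:prelim} fixes the setting and states the general theorem. The
bound for mean values is proved in Section~\ref{sec:mean}, the series is summed
in Section~\ref{sec:series}, and Section~\ref{sec:fat} returns to fatness.

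\section{Preliminaries and the main result}\label{sec:prelim}

\subsection{Metric spaces}
Let $(X,d)$ be a metric space with a Borel regular measure $\mu$ such that
$0<\mu(2B)\le c_D\,\mu(B)<\infty$ for all open balls $B$. If $B=B(x,r)$, then
$tB=B(x,tr)$, and $\ol B$ is the closed ball. We write $u_B=\fint_Bu\,d\mu$ for
the mean value and, for $g\ge0$,
\[
[g]_B=r\Bigl(\fint_Bg^p\,d\mu\Bigr)^{1/p},\qquad
\M_Rg(x)=\sup_{0<t\le R}\fint_{B(x,t)}g\,d\mu .
\]
The positive constants $c$ and $C$ depend only on $p$ and on the constants in
the hypotheses in force. If balls $B'\subset B$ have comparable radii, then
doubling gives $\mu(B)\le C\mu(B')$ and $[g]_{B'}\le C[g]_B$. We use this without
further comment. Lebesgue's differentiation theorem holds in $X$: for locally
integrable $u$, almost every $x$ is a Lebesgue point, and there
$u_{B(x,t)}\to u(x)$ as $t\to0$ \cite[Theorem~1.8]{He}.

A Borel function $g\ge0$ is an upper gradient of $u\colon X\to\R$ if
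$|u(x)-u(y)|\le\int_\gamma g\,ds$ for every rectifiable curve $\gamma$ from $x$
to $y$. For a $p$-weak upper gradient, a curve family of zero $p$-modulus may be
excluded. The space $N^{1,p}(X)$ consists of the $u\in L^p(X)$ with such a
gradient in $L^p(X)$, and $\No(U)$ consists of its members that vanish outside
$U$. We let $g_u$ denote the minimal $p$-weak upper gradient. An upper bound in
terms of $g_u$ then holds for every other $p$-weak upper gradient as well.

We need only the basic rules of calculus \cite[Chapter~2]{BB}. Suppose that $u$
and $v$ belong to $N^{1,p}(X)$ up to additive constants, that $f\colon\R\to\R$
is Lipschitz, and that $\varphi$ is Lipschitz with bounded support. Then, almost
everywhere,
\[
g_{f\circ u}\le\operatorname{Lip}(f)\,g_u,\qquad
g_{\varphi u}\le|\varphi|g_u+|u|g_\varphi,\qquad
g_\varphi\le\operatorname{Lip}(\varphi).
\]
Moreover, $g_u=g_v$ almost everywhere on $\{u=v\}$; in particular, $g_u=0$
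almost everywhere on a set where $u$ is constant. A \emph{cut-off function} for
a ball $B$ of radius $r$ is a $(2/r)$-Lipschitz function
$\varphi\colon X\to[0,1]$ with $\varphi=1$ on $\ol B$ and $\varphi=0$ outside
$2B$. It satisfies $g_\varphi\le(2/r)\chi_{2B}$.

We assume that $X$ supports a $(1,p)$-Poincar\'e inequality. This means that
there are $c_P>0$ and $\tau\ge1$ such that
\[
\fint_B|u-u_B|\,d\mu\le c_Pr\Bigl(\fint_{\tau B}g^p\,d\mu\Bigr)^{1/p}
\]
for all balls $B=B(x,r)$, all locally integrable $u$, and all $p$-weak upper
gradients $g$ of $u$. Then $X$ is connected, since the characteristic function
of a set that is both open and closed has the upper gradient $0$. If
$B'\subset B$ have comparable radii, then
$|u_{B'}-u_B|\le C\fint_B|u-u_B|\,d\mu$, and so
\begin{equation}\label{eq:PI}
\fint_B|u-u_{B'}|\,d\mu\le C[g_u]_{\tau B}.
\end{equation}

\subsection{Capacity and fatness}
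For an open set $U$ and $E\subset U$, let $\pcap(E,U)$ be the infimum of
$\int_Ug_v^p\,d\mu$ over all $v\in\No(U)$ with $v=1$ on $E$. A set $E\subset X$
is \emph{uniformly $p$-fat} if there is $c_0>0$ such that
\[
\pcap(E\cap\ol B,2B)\ge c_0\pcap(\ol B,2B)
\]
for all $B=B(w,r)$ with $w\in E$ and $0<r<\frac16\diam X$.

For balls of such radii we have the familiar inequality
\begin{equation}\label{eq:zero}
\fint_B|v|\,d\mu\le C[g_v]_{2B},\qquad v\in\No(2B).
\end{equation}
Indeed, some point lies farther than $3r$ from $w$, so by connectedness there is
$z$ with $d(z,w)=5r/2$. The function $v$ vanishes on $B(z,r/2)\subset3B$, and
\eqref{eq:PI} gives $\fint_{3B}|v|\,d\mu\le C[g_v]_{3\tau B}$. This implies
\eqref{eq:zero}, because $g_v=0$ almost everywhere outside $2B$.

By \eqref{eq:zero} and a cut-off function, $\pcap(\ol B,2B)$ is comparable to
$r^{-p}\mu(B)$. Thus $E$ is uniformly $p$-fat if and only if, for all the balls
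$B$ above,
\begin{equation}\label{eq:fat}
[g_v]_{2B}\ge c\quad\text{whenever $v\in\No(2B)$ and $v=1$ on $E\cap\ol B$.}
\end{equation}

For an open set $\Omega\subsetneq X$ and $x\in\Omega$, put
$\Omega^c=X\setminus\Omega$, $\dom(x)=d(x,\Omega^c)$ and $B_x=B(x,\dom(x))$.

\begin{definition}
The set $\Omega$ admits the \emph{pointwise $p$-Hardy inequality} if there are
$c_H>0$ and $L\ge1$ such that every $u\in\No(\Omega)$ satisfies
\begin{equation}\label{eq:hardy}
|u(x)|\le c_H\,\dom(x)\bigl(\M_{L\dom(x)}g_u^p(x)\bigr)^{1/p}
\end{equation}
for almost every $x\in\Omega$.
\end{definition}

\subsection{Main result}

\begin{theorem}\label{thm:metric}
Let $1\le p<\infty$, let $X$ be a doubling metric measure space supporting a
$(1,p)$-Poincar\'e inequality, and let $\Omega\subsetneq X$ be open. The
following conditions are quantitatively equivalent.
\begin{enumerate}
\item[(a)] $\Omega^c$ is uniformly $p$-fat.
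\item[(b)] There are $C>0$ and $\lambda\ge1$ such that
\[
\int_B|u|^p\,d\mu\le Cr^p\int_{\lambda B}g_u^p\,d\mu
\]
for all $u\in\No(\Omega)$ and all $B=B(w,r)$ with $w\in\Omega^c$ and $r>0$.
\item[(c)] There are $C>0$ and $\lambda\ge1$ such that
$|u_{B_x}|\le C[g_u]_{\lambda B_x}$ for all $u\in\No(\Omega)$ and all
$x\in\Omega$.
\item[(d)] $\Omega$ admits the pointwise $p$-Hardy inequality.
\end{enumerate}
When they hold, one can take $\lambda=3\tau$ in {\rm(b)}, $\lambda=2\tau$ in
{\rm(c)}, and $L=2\tau$ in {\rm(d)}.
\end{theorem}

Each of (b)--(d) persists when its dilatation constant is increased. The theorem
therefore contains \cite[Theorem~2.2]{KLT}, where these constants are $5\tau$,
$20\tau$ and $20\tau$, and where $X$ is also assumed to be complete.

\section{From fatness or pointwise Hardy to mean values}\label{sec:mean}

\begin{lemma}\label{lem:mean}
Condition {\rm(a)} implies {\rm(c)} with $\lambda=2\tau$, and condition {\rm(d)}
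implies {\rm(c)} with $\lambda=2\tau L$.
\end{lemma}

\begin{proof}
Fix $x\in\Omega$ and $u\in\No(\Omega)$, and write $r=\dom(x)$, $B=B_x$ and
$A=[g_u]_{\lambda B}$. By homogeneity we may assume that $u_B=1$, and we must
show that $A\ge c$. Put
\[
h=\cos^2(\pi u/2),\qquad G=g_u+r^{-1}h\chi_{2B}.
\]
Then $1-h\in\No(\Omega)$ and $g_h\le2g_u$. Also $0\le h^p\le h\le2|u-u_B|$, so
Minkowski's inequality and \eqref{eq:PI} give
\[
[G]_{\lambda B}\le A+\lambda\Bigl(\fint_{2B}2|u-u_B|\,d\mu\Bigr)^{1/p}
\le A+CA^{1/p}.
\]
It therefore suffices to show that $[G]_{\lambda B}\ge c$.

\smallskip\noindent\textbf{Assume (a).}
Choose $w\in\Omega^c$ with $d(x,w)<3r/2$ and let $B'=B(w,r/7)$. Then
$2B'\subset2B$ and $r/7<\frac16\diam X$. With a cut-off function $\varphi$ for
$B'$, set
\[
v=\varphi h.
\]
We have $v\in\No(2B')$, $v=1$ on $\Omega^c\cap\ol{B'}$, and $g_v\le14G$. By
\eqref{eq:fat}, $c\le[g_v]_{2B'}\le C[G]_{\lambda B}$.

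\smallskip\noindent\textbf{Assume (d).}
With a cut-off function $\varphi$ for $\frac12B$, set
\[
v=1-h+\varphi h=1-(1-\varphi)h.
\]
We have $v\in\No(\Omega)$, $v=1$ on $\frac12B$, and $g_v\le4G$. Choose
$y\in\frac14B$ at which \eqref{eq:hardy} holds for $v$. Since $\dom(y)\le5r/4$,
the balls $B(y,t)$ with $t\le L\dom(y)$ lie in $\lambda B$. Those with
$t\le r/4$ lie in $\frac12B$, where $g_v=0$ almost everywhere. The others have
radii comparable to that of $\lambda B$. Hence
\[
1=v(y)\le c_H\,\dom(y)\bigl(\M_{L\dom(y)}g_v^p(y)\bigr)^{1/p}
\le C[G]_{\lambda B}.\qedhere
\]
\end{proof}

\section{From mean values to pointwise Hardy and boundary Poincar\'e}
\label{sec:series}

\begin{lemma}\label{lem:series}
Suppose that {\rm(c)} holds with $\lambda\ge\tau$. Then \eqref{eq:hardy} holds
with $L=\lambda$ at every Lebesgue point $x\in\Omega$ of $u\in\No(\Omega)$, and
{\rm(b)} holds with the dilatation constant $1+\lambda$.
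\end{lemma}

\begin{proof}
Let $x\in\Omega$ be a Lebesgue point of $u$ and let $B_j=2^{-j}B_x$. By (c) and
the Poincar\'e inequality,
\begin{equation}\label{eq:series}
|u(x)|\le|u_{B_0}|+\sum_{j=0}^\infty|u_{B_{j+1}}-u_{B_j}|
\le C\sum_{j=0}^\infty[g_u]_{\lambda B_j}.
\end{equation}
The $j$th term of the last series is at most
$2^{-j}\lambda\dom(x)\bigl(\M_{\lambda\dom(x)}g_u^p(x)\bigr)^{1/p}$, which gives
\eqref{eq:hardy}.

To prove (b), let $B=B(w,r)$ with $w\in\Omega^c$, and put $t_i=2^{-i}\lambda r$.
If $x\in B\cap\Omega$, then $2^{-k-1}r<\dom(x)\le2^{-k}r$ for some integer
$k\ge0$, and so $[g_u]_{\lambda B_j}\le C[g_u]_{B(x,t_{j+k})}$ for all $j$. As
$u=0$ on $\Omega^c$, it follows from \eqref{eq:series} that
\[
|u(x)|\le C\sum_{i=0}^\infty t_i\Bigl(\fint_{B(x,t_i)}g_u^p\,d\mu\Bigr)^{1/p}
\quad\text{for almost every }x\in B.
\]
When $d(x,y)<t_i$, we have $\mu(B(y,t_i))\le c_D\,\mu(B(x,t_i))$. Fubini's
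theorem therefore gives
\[
\int_B\fint_{B(x,t_i)}g_u(y)^p\,d\mu(y)\,d\mu(x)
\le c_D\int_{(1+\lambda)B}g_u^p\,d\mu .
\]
Since $\sum_it_i=2\lambda r$, Minkowski's inequality yields
$\|u\|_{L^p(B)}\le Cr\|g_u\|_{L^p((1+\lambda)B)}$.
\end{proof}

\section{From boundary Poincar\'e to fatness}\label{sec:fat}

\begin{lemma}\label{lem:fat}
Condition {\rm(b)} implies {\rm(a)}.
\end{lemma}

\begin{proof}
Let $B$ and $v$ be as in \eqref{eq:fat} with $E=\Omega^c$, and let $\varphi$ be
a cut-off function for $\frac12B$. Then $u=\varphi(1-v)$ belongs to
$\No(\Omega)$. On $\frac12B$ we have $u+v=1$, and hence $g_u=g_v$ almost
everywhere there. Let $B'=\frac1{2\lambda}B$. Applying H\"older's inequality and
(b) to $u$ on $B'$, and \eqref{eq:zero} to $v$, we obtain
\[
1\le\fint_{B'}|u|\,d\mu+\fint_{B'}|v|\,d\mu\le C[g_v]_{2B}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:metric}]
The three lemmas give (a)$\Rightarrow$(c)$\Rightarrow$(b)$\Rightarrow$(a) and
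(c)$\Leftrightarrow$(d). Starting from (a), they produce the dilatation
constants $2\tau$ in (c) and (d), and $1+2\tau\le3\tau$ in (b).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
In $\R^n$ we have $\tau=1$ and $\dom(x)=d(x,\partial\Omega)$. Moreover,
$g_u=|\nabla u|$ almost everywhere, and $C_0^\infty(\Omega)$ is dense in
$\No(\Omega)$ in the $W^{1,p}$-norm; see \cite[Chapter~5 and Appendix~A]{BB}.

If $\Omega^c$ is uniformly $p$-fat, then Lemmas \ref{lem:mean} and
\ref{lem:series} give \eqref{eq:hardy} with $L=2$ at all Lebesgue points in
$\Omega$. For smooth $u$ this is \eqref{eq:euclid} at every point of $\Omega$.

Conversely, assume \eqref{eq:euclid}. The proof of Lemma~\ref{lem:mean} applies
(d) only to the function $v=1-h+\varphi h$. If $u\in C_0^\infty(\Omega)$ and we
choose $\varphi\in C_0^\infty(B_x)$, then $v\in C_0^\infty(\Omega)$. So (c) holds
for all $u\in C_0^\infty(\Omega)$. Both sides of (c) are continuous in the
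$W^{1,p}$-norm, so (c) holds on $\No(\Omega)$, and (a) follows from
Theorem~\ref{thm:metric}.
\end{proof}

\end{document}
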